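\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{Front Velocity and Limit Shape of a Growing Twinned Martensite Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the late-time growth of a thin, internally twinned martensite
plate with long-range elastic stresses and dissipative interface motion,
assuming no trial shape. When the twin spacing scales as the power $\sigma$
of the thickness, and the microscopic cutoff is small, this exponent
{\it selects} the front velocity. In units of mobility times elastic
stiffness it is $-\cot[\pi/(1+\sigma)]$, or $1/\sqrt3$ for the observed
square-root law, whatever the undercooling. We prove that every
sufficiently large nucleus tends to the same self-similar lens, in two and
three dimensions, and that its rim lags behind uniform motion by a distance
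of order $t^{1-\sigma}$. In two dimensions the lens and the coefficient of
the lag are found explicitly.
\end{abstract}

\maketitle

A crystal that is cooled too quickly through a structural transition often
turns into {\it martensite}. In Fe-Ni the product appears as lens-shaped
plates made of fine twins. The rim of a plate travels at about
$10^5\,{\rm cm\,s^{-1}}$, nearly independently of temperature \cite{BM}.
Rao and Sengupta \cite{RS} addressed structure and kinetics together, using
a droplet theory with a frozen interfacial vacancy field. For a rectangular
trial droplet they found a twin spacing $\lambda\sim h^{\sigma}$, where $h$
is the thickness and $\sigma\simeq1/2$. By matching powers in an energy
balance they also found that the length grows linearly in time. The
velocity was fixed only in order of magnitude, the lens was inferred
qualitatively, and the long-range stress of the plate was left out. Later
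droplet calculations \cite{PSR} are also variational, while the rigorous
theory of nuclei \cite{KKO,CONTI} concerns static energies. In this Letter
we keep the twin law and the dissipative dynamics of Ref.~\cite{RS},
restore the long-range stress, and let the plate choose its own shape. We
prove that it becomes a definite lens, and that its front velocity is an
explicit function of $\sigma$.

Let the plate lie along a habit plane ${\mathbb R}^D$, with $D=1$ for a
two-dimensional crystal and $D=2$ for a three-dimensional one. Its slow
variable is the local thickness $h(x,t)\ge0$. As in Ref.~\cite{RS}, the
twins are in local equilibrium. Their walls cost an energy proportional to
$h/\lambda$ per unit area of the plate, and this is balanced against the
mismatch on the two faces. The optimised twin energy is therefore
proportional to $h^{1-\sigma}$. The vacancy theory and coherent elasticity
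\cite{KHA} both give $\sigma=1/2$, while branched twins \cite{KM} give
$\sigma=2/3$. We allow any $0<\sigma<1$.

The twinned product has a net shape strain, so a thin plate acts on the
parent as a displacement jump ${\bf b}\,h$ across the habit plane
\cite{KHA}. We assume ${\bf b}\ne0$. The free energy is
\begin{equation}
{\cal F}=\int dx\,\Big[\tfrac12h\,\cL h-\Delta f\,h
+\frac{\Sigma\,h^{1-\sigma}}{1-\sigma}\Big],
\label{F}
\end{equation}
where $\Delta f>0$ is the driving force and $\Sigma$ measures the twin
energy. The elastic operator $\cL$ multiplies Fourier modes by an even,
positive stiffness $m(q)$, homogeneous of degree one. For an isotropic
solid with shear modulus $\mu$ and Poisson ratio $\nu$,
\begin{equation}
m(q)=\frac{\mu|q|}2\Big[b_\parallel^2+
\frac{\nu\,({\bf b}_\parallel\cdot\hat q)^2+b_\perp^2}{1-\nu}\Big].
\label{iso}
\end{equation}
For $D=2$ we require that $m$ be smooth on the unit circle, with
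$m+m''>0$ as a function of angle. Equation (\ref{iso}) satisfies this for
all $-1<\nu<1/2$. Then, as a principal value,
\begin{equation}
\cL f(x)=\int[f(x)-f(x+y)]\,\kappa(y)\,dy ,
\label{kernel}
\end{equation}
with a {\it positive} even kernel $\kappa$ of degree $-D-1$. On the unit
circle $\kappa$ equals $(m+m'')/2\pi$, rotated by a right angle \cite{GM}.
For $D=1$ and $m=|q|$ the kernel is $1/\pi y^2$, and we call the operator
$\Lambda$.

The faces move with a constant mobility,
$\partial_th=-\Gamma\,\delta{\cal F}/\delta h$. Measure $m$ in units of a
modulus $m_0$, thickness in units of $h_c=(\Sigma/\Delta f)^{1/\sigma}$,
time in units of $h_c/\Gamma\Delta f$, and $x$ in units of
$m_0h_c/\Delta f$. The plate is thin when $\Delta f\ll m_0$. The unit of
velocity along the plate is $\Gamma m_0$, and on the plate
\begin{equation}
\partial_th+\cL h=F(h)\equiv1-h^{-\sigma}.
\label{eom}
\end{equation}

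The twin law must fail below some microscopic thickness $\epsilon$. We
therefore solve Eq.~(\ref{eom}) on all of ${\mathbb R}^D$ with $F$ replaced
by {\it any} Lipschitz function $F_\epsilon$ such that $F_\epsilon(0)=0$,
\begin{equation}
F_\epsilon=F\ \ (h\ge\epsilon),\qquad
F_\epsilon\ge1-kh^{-\sigma}\ \ (h>0),
\label{cut}
\end{equation}
where $k\ge1$ is fixed. Linear interpolation on $[0,\epsilon]$ is an
example, with $k=1$. The initial nucleus $h_0\ge0$ is Lipschitz and
compactly supported. Duhamel's formula gives a unique solution
$h_\epsilon\ge0$ vanishing at infinity. For $t>0$ it has H\"older
continuous first derivatives \cite{FR}. By $h$ we mean any function lying
between the lower and upper limits of $h_\epsilon$ as $\epsilon\to0$. No
equation of motion is imposed on the rim.

To state the results, put
\begin{equation}
\alpha=\frac1{1+\sigma},\qquad v_p=-\cot\pi p,\qquad v_*=v_\alpha .
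\label{v}
\end{equation}
Let $K$ be the open convex set on which $x\cdot n<m(n)$ for all unit
vectors $n$. It is the unit ball of the norm
$|x|_K=\max_n x\cdot n/m(n)$, which is smooth for $x\ne0$. For $D=1$ we
take $m=|q|$, so that $K=(-1,1)$. Below, $c$ and $C$ are positive constants
independent of $\epsilon$ and $t$. We prove that there is an
$R=R(\sigma,k,m)$ such that the following statements hold for every nucleus
with $h_0\ge R$ on $RK$.

(A) {\it For large $t$,}
\begin{equation}
(v_*t-Ct^{1-\sigma})K\subset\{h>0\}\subset(v_*t-ct^{1-\sigma})K .
\label{A}
\end{equation}

(B) {\it As $t\to\infty$, $h(t\xi,t)/t\to u(\xi)$ uniformly in $\xi$. The
lens $u$, given by Eq.~(\ref{exit}), depends on neither the nucleus nor the
cutoff. It lies between two positive multiples of
$(v_*-|\xi|_K)_+^{\alpha}$.}

(C) {\it For $D=1$, $u(\xi)=v_*H(\xi/v_*)$, where $H$ is the concave
function in Eq.~(\ref{H}). If $k=1$, the two tips are at distance}
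\begin{equation}
v_*t-\frac{(1+\sigma)\,t^{1-\sigma}}
{(1-\sigma)\,v_*^{\sigma}A^{1+\sigma}}+o(t^{1-\sigma})
\label{C}
\end{equation}
{\it from the origin, with $A$ given by Eq.~(\ref{amp}).}

(D) {\it Let $\alpha<p<1$ and $\chi=(p-\alpha)/[\alpha(1-p)]$. At small
but fixed $\epsilon$, and for $C\le t\le c\,\epsilon^{-\chi}$,}
\begin{equation}
(v_*t-Ct^{1-\sigma})K\subset\{h_\epsilon>\epsilon\}\subset(v_pt+C)K .
\label{D}
\end{equation}
Since $v_p\to v_*$ as $p\to\alpha$, the velocity is thus also $v_*$ in any
joint limit $t\to\infty$, $\epsilon\to0$ with $\ln t=o(|\ln\epsilon|)$.

The origin of $v_*$ can be seen at a straight rim. On functions of
$z=x\cdot n/m(n)$ alone, $\cL$ acts as $\Lambda$, which is minus the normal
derivative of the harmonic extension. Let $d=\ell(t)-z$ be the depth behind
the rim. For $0<p<1$ the extension of $d_+^p$ is
$\rho^p\sin[p(\pi-\vartheta)]/\sin\pi p$ in polar coordinates. Hence
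\begin{equation}
(\partial_t+\cL)\,d_+^p=-p\,(v_p-\dot\ell)\,d^{\,p-1},\qquad d>0 .
\label{power}
\end{equation}
For $h=Bd^p$ this can balance the twin force $-h^{-\sigma}$ only if
$p=\alpha$, because $\alpha\sigma=1-\alpha$. The balance then reads
\begin{equation}
\dot\ell=v_*-1/(\alpha B^{1+\sigma}).
\label{tip}
\end{equation}
If $B\sim\ell^{1-\alpha}$, the correction is of order $\ell^{-\sigma}$. This
suggests the rim laws
\begin{equation}
\dot\ell=v_*-\beta\ell^{-\sigma},\qquad
\ell=v_*t-\frac{\beta t^{1-\sigma}}{(1-\sigma)v_*^\sigma}+o(t^{1-\sigma}).
\label{ode}
\end{equation}
In these we always take $\ell(0)$ so large that $\dot\ell\ge v_*/2$.

We turn this observation into a proof by trapping the solution between
barriers. Let $w\ge0$ be continuous and compactly supported, with
$(\partial_t+\cL)w\le F_\epsilon(w)$ wherever $w>0$. If $w\le h_\epsilon$
initially, this remains true. Likewise $h_\epsilon$ stays below a
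continuous $W\ge0$ that obeys the opposite inequality everywhere. For
otherwise $e^{-gt}(w-h_\epsilon)$, or $e^{-gt}(h_\epsilon-W)$, has a
positive maximum. There $\cL$ of the difference is nonnegative, by
Eq.~(\ref{kernel}), and this is a contradiction once $g$ exceeds the
Lipschitz constant of $F_\epsilon$.

At the maximum, $W$ may be replaced by any function that touches it from
above. The maximum cannot lie on a concave kink of $W$, since $h_\epsilon$
is differentiable. From now on $d=\ell(t)-|x|_K$. At each point, a barrier
that is nondecreasing in $d$ is touched from above by its planar version,
in which $|x|_K$ is replaced by $x\cdot n/m(n)$ for a suitable $n$. It is
therefore enough to check the planar version.

For the lower barrier take $\psi(\xi)=1-|\xi|_K^2$, a concave function with
bounded second derivatives. We claim that
\begin{equation}
\cL\psi_+^\alpha\le-2\alpha v_*\psi^{\alpha-1}+C_0\qquad\hbox{in }K,
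\label{Lpsi}
\end{equation}
for some $C_0\ge1$. This is clear where $\psi\ge1/2$. Elsewhere
$|\nabla\psi|$ is bounded below, and we compare $\psi(\xi+y)$ with its
tangent $T(y)=\psi(\xi)+y\cdot\nabla\psi(\xi)$. We have
$m(\nabla\psi)=2\sqrt{1-\psi}$. By Eq.~(\ref{power}), the value of
$\cL T_+^\alpha$ at $y=0$ is thus $-2\alpha v_*\psi^{\alpha-1}+O(1)$. Next,
$T-C|y|^2\le\psi(\xi+y)\le T$, and $(1-s)_+^\alpha\ge1-s$ for $s\ge0$. So
\[
0\le T_+^\alpha-\psi_+^\alpha(\xi+y)\le C|y|^2\,T^{\alpha-1}
\]
where $T>0$, and the difference vanishes elsewhere. Integrate against
$\kappa$. The region $|y|>1$ gives a bounded amount because $\alpha<1$.
Along a unit direction $e$, the region $|y|<1$ gives at most
\[
C\int_0^1T(\rho e)^{\alpha-1}{\bf 1}_{T>0}\,d\rho
\le\frac C\alpha\,|e\cdot\nabla\psi|^{\alpha-1},
\]
whose integral over $e$ is bounded. This proves Eq.~(\ref{Lpsi}).

Now let $w=a\ell\,\psi_+^\alpha(x/\ell)$. Since
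$\xi\cdot\nabla\psi=-2(1-\psi)$ and $2\alpha>1$, we have
$\partial_tw\le2\alpha a\dot\ell\,\psi^{\alpha-1}$. Therefore
\[
(\partial_t+\cL)w\le aC_0-2\alpha a(v_*-\dot\ell)\,\psi^{\alpha-1}.
\]
Choose $a=1/C_0$ and $\beta=k/(2\alpha a^{1+\sigma})$ in Eq.~(\ref{ode}).
The right side then equals $1-kw^{-\sigma}$, which is at most
$F_\epsilon(w)$. Taking $R=\ell(0)$, we obtain
\begin{equation}
h_\epsilon\ge w\qquad\hbox{for all $t$ and all $\epsilon$.}
\label{lower}
\end{equation}
This gives the first inclusion in Eq.~(\ref{A}). It also gives the first
inclusion in Eq.~(\ref{D}), since $w\ge a\ell^{1-\alpha}$ for $d\ge1$.

Upper barriers are more delicate, because the stress ahead of the rim is
unbounded. The following lemma shows that Eq.~(\ref{tip}) is nevertheless
the correct criterion. On a finite time interval, let $W$ be continuous and
positive exactly where $d>0$, and let it satisfy
$(\partial_t+\cL)W\ge F(W)$ there. Suppose that $W/d^\alpha\to B(t)>0$
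uniformly as $d\downarrow0$, and that
\begin{equation}
0\le\alpha\,(v_*-\dot\ell)\,B^{1+\sigma}<1 .
\label{crit}
\end{equation}
{\it If $h_0\le W$ initially, and $h_0$ is supported in $d>0$, then
$(h_\epsilon-W)_+\to0$ uniformly as $\epsilon\to0$.}

To prove this we replace the tip of $W$ by a sharper one, which can be
rounded off. By Eq.~(\ref{crit}) there are $p\in(\alpha,1)$ and $d_2>0$
such that
\begin{equation}
p\,(v_p-\dot\ell)\,W/d\le W^{-\sigma}-2,\qquad0<d\le d_2 .
\label{slack}
\end{equation}
Choose $N$ so that $Nd^p>W+1$ for $d\ge d_2$, and $Nd_+^p\ge h_0$
initially. Since $p>\alpha$, there is a $d_1>0$ with $Nd_+^p\le W$ for
$d\le d_1$. Let $g$ be the maximum of $F'(W)$ on $d\ge d_1$. Take a smooth
nondecreasing $\varphi(s)$, equal to $s_+^p$ for $|s|\ge1$, and set
\[
S=Nr^p\,[\varphi(d/r)+1],\qquad Z=\min(S,\;W+\eta e^{gt}).
\]
We choose $\eta$ small, then $r$ small, and then
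$\epsilon<\min(\eta,Nr^p)$. Thus $F_\epsilon(Z)=F(Z)$, and $Z\ge h_0$
initially. We check that each branch of $Z$ obeys the barrier inequality
wherever it is the smaller one.

For small $r$ we have $S<W+\eta$ on $d\le d_1$. So the second branch is
needed only on $d>d_1$, where concavity of $F$ gives
\[
(\partial_t+\cL)(W+\eta e^{gt})\ge F(W)+g\eta e^{gt}\ge F(W+\eta e^{gt}).
\]

The branch $S$ is needed only on $d<d_2$. By scaling, its planar version
obeys
\[
|(\partial_t+\Lambda)S|\le CN(r+|d|)^{p-1},\quad S\le CN(r+|d|)^p .
\]
As $p\sigma>1-p$, the term $-S^{-\sigma}$ dominates when $r,|d|\le d_0$,
for some $d_0>0$ independent of $\eta$ and $r$. It also dominates for
$d\le-d_0$ and small $r$, since $S=Nr^p$ there. It remains to treat the
points with $d_0\le d\le d_2$ and $S\le W+\eta e^{gt}$. There
Eqs.~(\ref{power}) and (\ref{slack}) give, up to errors that vanish with
$\eta$ and $r$,
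\[
(\partial_t+\Lambda)S\ge-p\,(v_p-\dot\ell)\,W/d\ge F(W)+1 .
\]
For small $\eta$ and $r$ the left side therefore exceeds
$F(W+\eta e^{gt})\ge F(S)$. Hence $h_\epsilon\le Z\le W+\eta e^{gt}$, and
the lemma follows.

We apply the lemma to a truncated power,
\begin{equation}
W=a\ell\,\min(s_+,\tfrac12)^p,\qquad s=d/\ell ,
\label{trunc}
\end{equation}
where for the moment $\alpha\le p<1$ and $\dot\ell>0$. For $0<s<1/2$,
truncation increases $\Lambda W$ by at least $ac_p$, where
$c_p=\int_{1/2}^\infty(y^p-2^{-p})\,dy/\pi y^2>0$. Also
$\partial_tW\ge ap\,\dot\ell s^{p-1}$ there. For $s>1/2$, $W$ is at its
maximum, so that $\Lambda W\ge0$. Thus
\begin{equation}
(\partial_t+\Lambda)W\ge
\begin{cases}
ac_p-ap\,(v_p-\dot\ell)s^{p-1},&0<s<\frac12,\\
a\dot\ell/2,&s>\frac12 .
\end{cases}
\label{truncL}
\end{equation}
Take $p=\alpha$, $a=\max(1/c_\alpha,4/v_*)$, and
$\beta=1/(2\alpha a^{1+\sigma})$ in Eq.~(\ref{ode}). The two lines of
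Eq.~(\ref{truncL}) are then at least $1-W^{-\sigma}/2$ and $1$. Since
$B=a\ell^{1-\alpha}$, the middle term of Eq.~(\ref{crit}) equals $1/2$. For
large $\ell(0)$ the barrier covers $h_0$. Therefore $h\le W$, which
completes the proof of (A).

For (D) use the planar version of Eq.~(\ref{trunc}), with $p>\alpha$,
$\dot\ell=v_p$, and $a$ and $\ell(0)$ large. Then
$(\partial_t+\Lambda)W\ge1$ for $d>0$. For $d<0$ it is at least
$-C\ell^{1-p}|d|^{p-1}$. There is no singular contribution at $d=0$,
because $\partial_zW\in L^j_{\rm loc}$ for some $j>1$. Convolve $W$ with a
smooth probability density of half-width $r$, and add $\epsilon$. Fix $r$
by $\ell_1^{1-p}r^p=\epsilon$, where $\ell_1$ is the value of $\ell$ at the
final time. For $d>r$ the barrier inequality still holds. For $d\le r$ the
new function is at most $C\epsilon$, and $\partial_t+\Lambda$ applied to it
is at least $-C\epsilon/r$. For small $\epsilon$ the inequality therefore
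holds everywhere if $r\ge C\epsilon^{1+\sigma}$, that is, if
$\ell_1\le c\,\epsilon^{-\chi}$. So $h_\epsilon\le\epsilon$ for $d\le-r$ in
every direction $n$, which proves (D).

Having located the rim, we turn to the shape. Let $X_s$ be the symmetric
stable process generated by $-\cL$. Start the path $(x+X_s,\,t-s)$ at
$(x,t)$, and let $\tau$ be the time at which it leaves the cone
$|x'|_K<v_*t'$. By scaling, its mean has the form
\begin{equation}
\langle\tau\rangle=t\,u(x/t).
\label{exit}
\end{equation}
This is the probabilistic solution of $(\partial_t+\cL)U=1$ in the cone,
with $U=0$ outside. Let $\tau_\delta$ be the exit time from the smaller
region $t'>\delta t$, $|x'|_K<(1-\delta)v_*t'$. Again
$\langle\tau_\delta\rangle=t\,u_\delta(x/t)$. Dynkin's formula along the
path reads
\[
h_\epsilon(x,t)=\big\langle h_\epsilon(\hbox{exit point})\big\rangle+
\Big\langle\int_0^{\tau_\delta}F_\epsilon(h_\epsilon)\,ds\Big\rangle .
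\]
For large $t$, Eq.~(\ref{lower}) gives $h_\epsilon\ge c(\delta)\,t$ inside
the smaller region, so that $F_\epsilon=1-O(t^{-\sigma})$ there. At the
exit point, either $t'=\delta t$ or $|x'|_K\ge(1-\delta)v_*t'$. In both
cases the upper barrier (\ref{trunc}) is at most $C\delta^\alpha t$, with
$C$ independent of $\delta$. Letting $\epsilon\to0$, we find
\begin{equation}
\limsup_{t\to\infty}\;\sup_\xi\,|h(t\xi,t)/t-u_\delta(\xi)|
\le C\delta^\alpha .
\label{conv}
\end{equation}
Hence the $u_\delta$ converge uniformly as $\delta\to0$. The regions
increase to the cone, and $X$ is quasi-left-continuous \cite{BER}. So
$\tau_\delta\uparrow\tau$ almost surely, and the limit is $u$. The two
barriers bound $u$ above and below by multiples of
$(v_*-|\xi|_K)_+^\alpha$. This proves (B).

In a two-dimensional crystal the lens can be computed. We seek a function
$H$, vanishing outside $(-1,1)$, such that
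\begin{equation}
v_*Q+\Lambda H=1,\qquad Q\equiv H-\xi H',\qquad|\xi|<1 .
\label{ss}
\end{equation}
Its derivative, $(\Lambda H)'=v_*\xi H''$, is a singular integral equation
of Carleman type \cite{MUS}. Let $\theta(s)=\pi^{-1}\arctan(v_*s)$, so that
$\theta(1)=\alpha-1/2$. In the upper half plane define $\Phi$, with
$\Phi=O(1/z)$ at infinity, by
\[
\Phi''(z)=\frac{ic_H}{(z^2-1)^{3/2}}\,
\exp\int_{-1}^1\frac{\theta(s)\,ds}{s-z},
\]
where $c_H>0$ and $(z^2-1)^{1/2}\sim z$. Near $\pm1$,
$|\Phi''|\le C|z\mp1|^{\alpha-2}$, so $\Phi$ is continuous up to the real
axis. For real $|\xi|>1$ it is purely imaginary. Thus $H={\rm Re}\,\Phi$
vanishes there and at $\pm1$, while $\Lambda H={\rm Im}\,\Phi'$. On
$(-1,1)$, $\Phi''$ is a negative multiple of $1+iv_*\xi$. Hence
$(\Lambda H)'=v_*\xi H''$, as required, and
\begin{equation}
H''(\xi)=-\frac{c_H\,e^{J(\xi)}}{(1-\xi^2)^{3/2}\sqrt{1+v_*^2\xi^2}}
\Big(\frac{1-\xi}{1+\xi}\Big)^{\theta(\xi)},
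\label{H}
\end{equation}
where $J(\xi)=\int_{-1}^1[\theta(s)-\theta(\xi)]\,ds/(s-\xi)$. Together
with $H(\pm1)=0$, this shows that $H$ is even, strictly concave and
positive on $(-1,1)$.

The left side of Eq.~(\ref{ss}) is now known to be constant, and we
evaluate it at $\xi=0$. On the imaginary axis $\Phi''(iy)=-c_HE(y)$, with
\[
E(y)=(1+y^2)^{-3/2}\exp\int_0^1\frac{2s\,\theta(s)\,ds}{s^2+y^2}.
\]
Integration from $i\infty$ gives $H(0)=c_H\int_0^\infty yE\,dy$ and
$\Lambda H(0)=c_H\int_0^\infty E\,dy$. So Eq.~(\ref{ss}) holds if
$c_H^{-1}=\int_0^\infty(1+v_*y)E\,dy$. Near the tips, Eq.~(\ref{H}) gives
$H\sim A(1-|\xi|)^\alpha$ and $Q\sim\alpha A(1-|\xi|)^{\alpha-1}$, where
\begin{equation}
A=\frac{c_H\,e^{J(1)}\sin\pi\alpha}{2^{1+\alpha}\,\alpha(1-\alpha)} .
\label{amp}
\end{equation}
As a check, setting $v_*=0$ and $\alpha=1/2$ in these formulae returns the
static ellipse $\sqrt{1-\xi^2}$, with $A=\sqrt2$.

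The exact profile supplies sharp barriers. Let $Y=a\ell H(x/\ell)$, with
$a\ne1$ and $\ell$ obeying Eq.~(\ref{ode}). By Eq.~(\ref{ss}),
\begin{multline}
(\partial_t+\Lambda)Y-(1-k'Y^{-\sigma})\\
=a-1+(a\ell H)^{-\sigma}\big[k'-a^{1+\sigma}\beta\,QH^\sigma\big].
\label{res}
\end{multline}
Take $k'=1$ if $a>1$, and $k'=k$ if $a<1$. At the tips,
$QH^\sigma\to\alpha A^{1+\sigma}\equiv1/\beta_*$. With the choice
$\beta=k'\beta_*/a^3$, the bracket tends to $k'(1-a^{\sigma-2})$, which has
the sign of $a-1$. Away from the tips the last term is $O(\ell^{-\sigma})$.
So for large $\ell(0)$, Eq.~(\ref{res}) has the sign of $a-1$ everywhere on
the plate.

For $a>1$ the middle term of Eq.~(\ref{crit}) is $a^{\sigma-2}<1$, and the
lemma gives $h\le Y$. For $a<1$, Eq.~(\ref{lower}) shows that $h_\epsilon$
exceeds $Y(\cdot,0)$ at some time $t_0$ independent of $\epsilon$. Hence
$h(\cdot,t_0+t)\ge Y(\cdot,t)$. Letting $a\to1$ from both sides identifies
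$u$. When $k=1$ both values of $\beta$ tend to $\beta_*$, and
Eq.~(\ref{ode}) gives Eq.~(\ref{C}). This proves (C).

In physical units, the part of the rim with outward normal $n$ advances at
the asymptotic velocity
\begin{equation}
V(n)=\Gamma\,m(n)\,\tan\frac{\pi(1-\sigma)}{2(1+\sigma)} .
\label{V}
\end{equation}
The last factor is $1/\sqrt3$ for unbranched twins and $\tan18^\circ$ for
branched ones. Neither the undercooling nor the twin-wall energy appears.
They only set the length and time over which this velocity is reached. This
is consistent with the weak temperature dependence of the measured speed
\cite{BM}. The outline of the plate is $K$. For a pure shear in an
isotropic solid, its extent along the shear is $1/(1-\nu)$ times its extent
across it.

The thickness at the centre grows as $u(0)\,\Gamma\Delta f\,t$. The aspect
ratio therefore tends to a constant proportional to $\Delta f$. This
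differs from the $t^{1/2}$ thickening of the trial droplet of
Ref.~\cite{RS}, which has no long-range stress. For $\sigma=1/2$ the rim
lags by order $t^{1/2}$, and the lens tapers as the power $2/3$ of the
distance from the rim. The twin spacing grows as $t^{1/2}$ in the interior,
and in the limiting lens it vanishes towards the rim with exponent $1/3$.

Earlier analytic treatments of moving transformation fronts include
one-dimensional models \cite{BG} and self-similar inclusions whose speeds
are prescribed \cite{NM}. The closest work lies in the theory of frictional
cracks, where the linear part of Eq.~(\ref{eom}) describes viscous slip
\cite{VD}. The relation between tip exponent and speed contained in
Eq.~(\ref{power}) goes back to Ida, and was developed by Brener, Marchenko
and Bouchbinder \cite{IDA}. It also governs nonlocal obstacle problems
\cite{FRS}. In the crack problem of Brener and Marchenko, a constant
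surface energy gives a speed that depends logarithmically on the load and
on the cutoff. Here the twin energy fixes the exponent, and through it the
speed. Mathematically, Eq.~(\ref{eom}) is a nonlocal parabolic version of
the Alt--Phillips problem, whose static tip exponent is known \cite{AP}.
Spreading laws with fractional diffusion are known for regular reaction
terms and for Stefan-type boundary conditions \cite{SPR}. To our knowledge,
the selection of $v_*$, the lag, and the convergence to the lens are new.

Our proofs begin at Eq.~(\ref{eom}), and several things lie outside them.
The thin-plate energy, the constant mobility and the local equilibrium of
the twins are modelling assumptions. A plate with ${\bf b}=0$, such as the
symmetric twin array used as a trial state in Ref.~\cite{RS}, is not
covered, and neither is the slow quench. The microscopic thickness must be
small compared with $h_c$, and at fixed $\epsilon$ we claim no upper bound
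beyond the times allowed in (D). For $D=2$ we have the order of the lag but
not its coefficient. Finally, we have neglected inertia. In steady
antiplane motion it multiplies $m$ by $(1-V^2/c_s^2)^{1/2}$, where $c_s$ is
the shear wave speed \cite{IDA}. Equation (\ref{tip}) then admits advancing
tips exactly for $V<(V_0^{-2}+c_s^{-2})^{-1/2}$, with $V_0$ given by
Eq.~(\ref{V}). This limit approaches the speed of sound at high mobility.
We have not proved that a growing plate attains it, since our comparison
argument does not apply to the wave equation.

\begin{thebibliography}{99}
\bibitem{BM} R. F. Bunshah and R. F. Mehl, Trans. AIME {\bf 197}, 1251
(1953).
\bibitem{RS} M. Rao and S. Sengupta, Phys. Rev. Lett. {\bf 78}, 2168
(1997); arXiv:cond-mat/9607038.
\bibitem{PSR} A. Paul, S. Sengupta and M. Rao, arXiv:1111.6130.
\bibitem{KKO} H. Kn\"upfer and R. V. Kohn, Proc. R. Soc. A {\bf 467}, 695
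(2011); H. Kn\"upfer, R. V. Kohn and F. Otto, Commun. Pure Appl. Math.
{\bf 66}, 867 (2013).
\bibitem{CONTI} S. Conti, J. Diermeier, D. Melching and B. Zwicknagl,
ESAIM: COCV {\bf 26}, 115 (2020); S. Conti and O. Misiats,
arXiv:2611.04329.
\bibitem{KHA} A. G. Khachaturyan, {\it Theory of Structural Transformations
in Solids} (Wiley, New York, 1983); B. Horovitz, G. R. Barsch and
J. A. Krumhansl, Phys. Rev. B {\bf 43}, 1021 (1991).
\bibitem{KM} R. V. Kohn and S. M\"uller, Philos. Mag. A {\bf 66}, 697
(1992).
\bibitem{GM} The same positive kernel occurs for dislocations in a slip
plane: A. Garroni and S. M\"uller, SIAM J. Math. Anal. {\bf 36}, 1943
(2005).
\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, J. Funct. Anal.
{\bf 272}, 4165 (2017). We use the interior Schauder estimate: if
$\partial_th+\cL h$ and $h$ are bounded and H\"older continuous, then
$\partial_th$ and $\nabla h$ are locally H\"older continuous.
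\bibitem{BER} J. Bertoin, {\it L\'evy Processes} (Cambridge University
Press, 1996), Chap.~I. If bounded stopping times increase to $\tau$, the
values of the process at those times converge almost surely to $X_\tau$.
\bibitem{MUS} N. I. Muskhelishvili, {\it Singular Integral Equations}
(Noordhoff, Groningen, 1953).
\bibitem{BG} G. S. Bales and R. J. Gooding, Phys. Rev. Lett. {\bf 67}, 3412
(1991).
\bibitem{NM} L. Ni and X. Markenscoff, J. Mech. Phys. Solids {\bf 96}, 683
(2016).
\bibitem{VD} R. C. Viesca and P. Dublanchet, arXiv:1806.11438.
\bibitem{IDA} Y. Ida, Phys. Earth Planet. Inter. {\bf 9}, 328 (1974);
E. A. Brener and V. I. Marchenko, arXiv:cond-mat/0204046; E. A. Brener and
E. Bouchbinder, arXiv:2103.10826.
\bibitem{FRS} L. Caffarelli and A. Figalli, arXiv:1101.5170;
X. Fern\'andez-Real and X. Ros-Oton, arXiv:1610.04200; A. Figalli,
X. Ros-Oton and J. Serra, arXiv:2306.16008.
\bibitem{AP} H. W. Alt and D. Phillips, J. Reine Angew. Math. {\bf 368}, 63
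(1986); R. Yang, Arch. Ration. Mech. Anal. {\bf 208}, 693 (2013). For the
local parabolic problem see A. Audrito and T. Sanz-Perela,
arXiv:2511.01987.
\bibitem{SPR} J. Coville, C. Gui and M. Zhao, arXiv:2003.05446; Y. P. Zhang
and A. Zlato\v{s}, arXiv:2105.12800; F. del Teso, J. Endal and
J. L. V\'azquez, arXiv:1912.00097; H. Chen, Y. Du and W. Ni,
arXiv:2610.12838.
\end{thebibliography}

\end{document}
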